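\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sch}{\mathfrak{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Inverse theorems for structured frames]{Inverse Theorems for Curvelets and Other\\ Structured Frames of Decomposition Spaces}
\author{Claude}
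\date{Autonomous unpublished manuscript}

\begin{abstract}
A function with sparse coefficients in a frame is approximated rapidly by $N$-term sums of frame elements. For a redundant frame, the converse requires a Bernstein inequality. We prove the sharp Bernstein inequality for explicit frames of every decomposition space whose covering is given by the Hessian of a sufficiently regular convex function $\Phi$. The atoms have Fourier transforms $e^{\langle z,\xi\rangle-\lambda\Phi(\xi)}$. The inequality needs no separation of the parameters $z$ and no bound on the coefficients.

The parabolic covering of $\R^d$ is of this type. We obtain one family of curvelets with the following property for all $0<p<2$: a function can be approximated at the rate $N^{-(1/p-1/2)}$ by $N$ of these curvelets, with freely chosen positions, scales and directions, if and only if its usual curvelet coefficients lie in weak $\ell^p$. For any fixed $p$, the same is true of discrete structured frames drawn from the family, and of rational kernels of high order with free complex centres. This gives a counterpart in every dimension of the theorems of Peller, Semmes and Pekarskii on rational approximation.

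The theory also applies to $\alpha$-modulation spaces with $\alpha<1/2$, to the shearlet group, and to exponential sums on balls and polytopes. The choice of atoms is essential: for the classical bandlimited frames of decomposition spaces, we show that the converse fails for every $p<2$.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the problem, the earlier work and our results. We then fix the notation and the standing assumptions, and outline the paper.

\subsection{Motivation and comparison with the literature}

Let $\Psi$ be a subset of a Hilbert space $\cH$, and let $\Sigma_N(\Psi)$ be the set of linear combinations of at most $N$ elements of $\Psi$. The error of \textbf{best $N$-term approximation} is $\sigma_N(f)=\operatorname{dist}(f,\Sigma_N(\Psi))$. For $s>0$ and $0<q\le\infty$, the \textbf{approximation space} $\cA^s_q(\Psi)$ consists of all $f$ with
\[
\|f\|_{\cH}+\bigl\|\bigl(2^{ms}\sigma_{2^m}(f)\bigr)_{m\ge0}\bigr\|_{\ell^q}<\infty .
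\]
Thus $f\in\cA^s_\infty(\Psi)$ means $\sigma_N(f)=O(N^{-s})$. Throughout, $p$ and $s$ are related by
\[
s=1/p-1/2 .
\]

\subsubsection{Three notions of sparsity}

If $\Psi$ is a frame, there are three ways to say that $f$ is sparse. Its inner products with the frame elements may lie in $\ell^p$ (\emph{analysis sparsity}). It may have an expansion with coefficients in $\ell^p$ (\emph{synthesis sparsity}). Or it may belong to $\cA^s_p(\Psi)$. For an orthonormal basis, the three conditions agree.

Voigtlaender \cite{V} proved that the first two agree for densely sampled structured frames adapted to a very general frequency covering $\mathcal{Q}=(T_iQ+\xi_i)_{i\in I}$. Both then describe the decomposition space
\[
\cD^p=\cD(\mathcal{Q},L^p,\ell^p_w),\qquad w_i=|\det T_i|^{s}.
\]
See \cite{BN} for bandlimited frames, \cite{VP} for shearlets, and \cite{RVV} for the canonical dual frame. Synthesis sparsity implies the third condition, so $\cD^p\subset\cA^s_p(\Psi)$.

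The reverse inclusion is the \emph{inverse theorem}. It says that the frame approximates no functions well other than those in the decomposition space. It requires the \textbf{Bernstein inequality}
\begin{equation}\label{eq:Bernstein}
\|f\|_{\cD^p}\le C\,N^{1/p-1/2}\,\|f\|_{L^2}\qquad\text{for all }N\ge1\text{ and }f\in\Sigma_N(\Psi).
\end{equation}
The difficulty is cancellation. In a redundant system, $N$ terms with huge coefficients can have a small sum, and decay estimates for the individual atoms say little about that sum.

\subsubsection{Known inverse theorems}

For wavelet frames, Bernstein inequalities are known when the generators are splines or come from a refinable function \cite{Jia,GNspline,BGN}. They are also known for dictionaries built from finite blocks with a restricted isometry property \cite{GNrip}. For Gabor frames, the direct estimate is in \cite{GS}. Gribonval and Nielsen \cite{GNloc} showed that even exponential localization of a frame does not imply the converse.

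For curvelets \cite{CD} and shearlets, the smoothness spaces are known, and so are the direct estimates \cite{BN,LMN,VP}. Approximation has also been studied at the level of coefficient sequences \cite{Vera}. We are not aware of a curvelet or shearlet frame in the literature whose approximation spaces have been determined.

One can ask for more and let the parameters of the atoms vary freely. In dimension one there is a classical answer. By theorems of Peller, Semmes and Pekarskii, the approximation spaces of rational functions with free poles are Besov spaces \cite{Peller,Semmes,Pek}. The obvious multivariate analogue uses all translates and dilates of $(1+|x|^2)^{-\nu}$ or of the Gaussian. It was shown recently that its Bernstein inequality fails in every dimension $d\ge2$ \cite{Fail}.

\subsubsection{Our results}

We find that the right multivariate analogue uses \emph{complex translates} in place of dilates, and curvelet spaces in place of Besov spaces. Let $\cD^{p,q}$ denote the space of functions whose coefficients in the bandlimited frame of \cite{BN} lie in the Lorentz space $\ell^{p,q}$, so that $\cD^{p,p}=\cD^p$. The \emph{parabolic covering} of $\R^d$ has tiles of length $R$ and width $\sqrt R$ at frequency $R\geq1$.

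\begin{thmA}
Let $\cD^{p}$ and $\cD^{p,q}$ belong to the parabolic covering of $\R^d$. Fix $b>(d-1)/2$, define $G$ by $\widehat G(\xi)=\langle\xi\rangle^be^{-\langle\xi\rangle}$, and let
\[
\Psi_G=\{G(\,\cdot-z):z\in\CC^d,\ |\operatorname{Im}z|<1\}.
\]
Then the following hold for all $0<p<2$ and $0<q\le\infty$.
\begin{enumerate}
\item $\Psi_G$ satisfies the Bernstein inequality \eqref{eq:Bernstein}.
\item $\cA^s_q(\Psi_G)=\cD^{p,q}$. In particular, $\cA^s_p(\Psi_G)=\cD^p$.
\item Up to normalization, $\Psi_G$ contains structured frames $\Psi_{G,\delta}$ of $L^2(\R^d)$, with sampling density $\delta$, such that $\cA^s_q(\Psi_{G,\delta})=\cD^{p,q}$ for $0<\delta\le\delta_0(p)$.
\end{enumerate}
The same conclusions hold for the rational kernel $G(x)=(1+x_1^2+\dots+x_d^2)^{-\nu}$, if $\nu>d$ is an integer and $p>d/(2\nu-d-1)$.
\end{thmA}

The elements of $\Psi_G$ are curvelets. Let $\operatorname{Im}z=(1-1/R)\omega$ with $|\omega|=1$ and $R$ large. If $\xi$ makes a small angle $\vartheta$ with $\omega$, the Fourier transform of $G(\cdot-z)$ at $\xi$ has modulus roughly $\langle\xi\rangle^be^{-|\xi|/R}e^{-|\xi|\vartheta^2/2}$. So $G(\cdot-z)$ has position $\operatorname{Re}z$, direction $\omega$, thickness $1/R$ and length $1/\sqrt R$.

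For $d=2$, $\cD^p$ is the shearlet smoothness space $\mathcal{S}^{p,p}_{3s/2}$ of \cite{LMN,VP}. Theorem A then shows, for each individual function, that optimizing over all parameters in $\Psi_G$ yields exactly the same polynomial rates as thresholding curvelet or shearlet coefficients. No restriction on the search depth is imposed.

Theorem A comes from a general construction. A convex function $\Phi$ defines a covering of its domain by the ellipsoids of its Hessian. We call this a \emph{Hessian covering}.

\begin{thmB}
(See Theorems \ref{thm:Bernstein} and \ref{thm:main} for the precise statements.) Let $\Phi$ satisfy Assumption \ref{ass:potential}, and let $0<p_0\le1$. For sufficiently large $\lambda$, let $\Psi$ consist of the functions with Fourier transforms $e^{\langle z,\xi\rangle-\lambda\Phi(\xi)}$, where $\operatorname{Re}z$ lies in the range of $\lambda\nabla\Phi$. Then $\Psi$ satisfies \eqref{eq:Bernstein} for the Hessian covering and all $p_0\le p<2$. Moreover, $\Psi$ contains structured frames $\Psi_\delta$ with
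\[
\cA^s_q(\Psi)=\cA^s_q(\Psi_\delta)=\cD^{p,q}\qquad(p_0<p<2,\ 0<q\le\infty).
\]
\end{thmB}

Neither the atoms nor the covering can be arbitrary. The bandlimited frames of \cite{BN} violate \eqref{eq:Bernstein} for every covering and every $p<2$ (Proposition \ref{prop:bandlimited}). For the dyadic covering in dimension $d\ge2$, the translates of any nonzero Schwartz function violate it for $p\le1$ (Proposition \ref{prop:isotropic}). Our atoms are analytic, and we do not decide \eqref{eq:Bernstein} for the compactly supported frames of \cite{V,VP}.

\subsection{Notation and conventions}

We use $\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-i\langle x,\xi\rangle}dx$, with a bilinear pairing. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|F\|_{\cF L^p}=\|\cF^{-1}F\|_{L^p}$. The ball $B_r$ is open and centred at $0$, and $\partial_u$ is the derivative along the vector $u$. The Schatten quasi-norm $\|\cdot\|_{\Sch_p}$ is the $\ell^p$ quasi-norm of the singular values.

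We use three standard facts.
\begin{itemize}
\item[(F1)] Let $0<p\le2$, and fix an open cube and a compact subset of it. For $F\in L^2$ supported in that subset, $\|F\|_{\cF L^p}$ is equivalent to the $\ell^p$ quasi-norm of the Fourier coefficients of $F$ on the cube. This is the Plancherel--P\'olya theorem; see \cite[\S1.3--1.4]{Triebel}.
\item[(F2)] Let $0<p\le1$ and let $m>d/p$ be an integer. Integration by parts gives $\|\beta e^{i\langle y,\cdot\rangle}\|_{\cF L^p}\lesssim\|\beta\|_{C^m}$ for $\beta\in C_c^m(B_6)$ and $y\in\R^d$. With (F1), it follows that $\|\beta F\|_{\cF L^p}\lesssim\|\beta\|_{C^m(B_6)}\|F\|_{\cF L^p}$ for $\beta\in C^m(B_6)$ and $\supp F\subset B_2$.
\item[(F3)] For $0<p\le1$, $\|\cdot\|_{\Sch_p}^p$ is subadditive \cite{McC}. By Fatou's lemma, this extends to series that converge in $\Sch_2$.
\end{itemize}

\subsection{Hessian coverings, decomposition spaces and standing assumptions}

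The following two assumptions are in force in Sections \ref{sec:geometry}--\ref{sec:atomic}.

\begin{assumption}\label{ass:potential}
The set $\cO\subset\R^d$ is nonempty, open and convex, and $\Phi\in C^\infty(\cO;\R)$ has a positive definite Hessian. Put
\[
|u|_\xi=\bigl(\partial_u^2\Phi(\xi)\bigr)^{1/2},\qquad E(\xi,r)=\{\xi+u:|u|_\xi<r\},\qquad v(\xi)=\bigl(\det\nabla^2\Phi(\xi)\bigr)^{-1/2}.
\]
We assume that there are constants $r_0>0$ and $C_m$ such that, for all $\xi\in\cO$ and $u\in\R^d$,
\[
E(\xi,r_0)\subset\cO\qquad\text{and}\qquad|\partial_u^m\Phi(\xi)|\le C_m|u|_\xi^m\quad(m\ge3).
\]
\end{assumption}

The condition for $m=3$ is known as self-concordance \cite{NN}. By polarization,
\begin{equation}\label{eq:polar}
|\partial_{u_1}\cdots\partial_{u_m}\Phi(\xi)|\lesssim_m|u_1|_\xi\cdots|u_m|_\xi\qquad(m\ge2).
\end{equation}
In particular, along any segment in $\cO$,
\begin{equation}\label{eq:logder}
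\Bigl|\frac{d}{dt}\log|u|_{\xi+tw}\Bigr|\lesssim|w|_{\xi+tw}.
\end{equation}
For $u=w$, this says that $1/|w|_{\xi+tw}$ has a bounded derivative. Hence, after decreasing $r_0$, we may assume
\begin{equation}\label{eq:local}
\tfrac12|u|_\xi\le|u|_\eta\le2|u|_\xi\qquad\text{for }\eta\in E(\xi,r_0).
\end{equation}

\begin{assumption}\label{ass:covering}
We are given affine maps $S_iu=T_iu+\xi_i$, $i\in I$, with $\xi_i\in\cO$ and the following properties.
\begin{enumerate}
\item $|T_iu|_{\xi_i}\asymp|u|$, and $Q_i:=S_iB_6\subset E(\xi_i,r_0)$.
\item The sets $S_iB_1$ cover $\cO$.
\item For some $c>0$, the sets $S_iB_c$ are pairwise disjoint.
\end{enumerate}
We call $\mathcal{Q}=(Q_i)_{i\in I}$ a \textbf{Hessian covering}.
\end{assumption}

Such maps exist. Take $r=r_0/30$, a maximal disjoint family of ellipsoids $E(\xi_i,r)$, and $T_i=5r\,\nabla^2\Phi(\xi_i)^{-1/2}$. Maximality and \eqref{eq:local} give (2).

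Put $v_i=|\det T_i|$, so that $v\asymp v_i$ on $Q_i$. If $Q_i$ meets $Q_j$, then $\|T_i^{-1}T_j\|\lesssim1$ by \eqref{eq:local}. Comparing volumes, we see that each $Q_i$ meets boundedly many $Q_j$. So $\mathcal{Q}$ is a structured admissible covering in the sense of \cite{V}.

Fix a partition of unity $(\varphi_i)$ on $\cO$ such that the functions $\varphi_i\circ S_i\geq0$ form a bounded subset of $C_c^\infty(B_2)$. Fix also $\chi\in C_c^\infty(B_6)$ with $0\le\chi\le1$ and $\chi=1$ on $B_5$, and put $\chi_i=\chi\circ S_i^{-1}$.

Let $\cH=\{f\in L^2(\R^d):\widehat f=0\text{ a.e.\ off }\cO\}$. For $0<p\le2$, the space $\cD^p$ consists of all $f\in\cH$ with $\|f\|_{\cD^p}:=\|(a_i(f))_{i\in I}\|_{\ell^p}<\infty$, where
\[
a_i(f)=v_i^{1/p-1/2}\|\varphi_i\widehat f\,\|_{\cF L^p}=v_i^{1/2}\|(\varphi_i\widehat f\,)\circ S_i\|_{\cF L^p}.
\]
It is a quasi-Banach space, and $\cD^2=\cH$. Equivalent coverings give the same spaces \cite{BN,Vemb}.

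Note that $\|f\|_{\cD^p}$ is the $L^p$ quasi-norm of the function $(i,x)\mapsto v_i^{-1/2}\cF^{-1}(\varphi_i\widehat f\,)(x)$ with respect to the measure $v_i\,dx$. Neither depends on $p$. So H\"older's inequality shows:
\begin{equation}\label{eq:Holder}
\text{if \eqref{eq:Bernstein} holds for an exponent $p$, it holds for every exponent in $[p,2]$.}
\end{equation}

Define $e_{k,y}\in\cH$ by $\widehat e_{k,y}=v_k^{-1/2}\chi_ke^{i\langle y,\cdot\rangle}$, and put $y_{k,n}=\frac\pi8T_k^{-T}n$. By (F1) on the cube $(-8,8)^d$, every $F\in L^2$ supported in $S_kB_2$ has an expansion
\begin{equation}\label{eq:expansion}
F=\sum_{n\in\Z^d}c_n\,\widehat e_{k,y_{k,n}},\qquad\|c\|_{\ell^p}\asymp v_k^{1/2}\|F\circ S_k\|_{\cF L^p}.
\end{equation}
Let $Af$ be the collection of these coefficients for $F=\varphi_k\widehat f$, $k\in I$. Then $\|Af\|_{\ell^p}\asymp\|f\|_{\cD^p}$.

The map $c\mapsto\sum c_{k,n}e_{k,y_{k,n}}$ is a left inverse of $A$. It is bounded from $\ell^2$ to $\cH$ by finite overlap, and from $\ell^{p_0}$ to $\cD^{p_0}$ for $p_0\le1$ by (F2). So the couple $(\cH,\cD^{p_0})$ is a retract of $(\ell^2,\ell^{p_0})$. With $s_0=1/p_0-1/2$, real interpolation \cite[Theorem 5.3.1]{BL} gives
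\begin{equation}\label{eq:interp}
\cD^{p,q}:=\{f\in\cH:Af\in\ell^{p,q}\}=(\cH,\cD^{p_0})_{s/s_0,\,q}\qquad(p_0<p<2).
\end{equation}
For the same reason, $A$ may be replaced by the analysis operator of any Banach frame for both $\cH$ and $\cD^{p_0}$ with a common reconstruction operator. This applies to the frames of \cite{BN,V,VP}.

\subsection{Structure of the paper}

Section \ref{sec:geometry} introduces the atoms and derives their decay from convexity. In Section \ref{sec:Hankel} we attach to $f$ a Hankel operator $H_f$. It has rank one if $f$ is an atom, and its $\Sch_p$ quasi-norm is equivalent to $\|f\|_{\cD^p}$. The Bernstein inequality then becomes H\"older's inequality for $N$ singular values. Section \ref{sec:atomic} constructs the discrete frames and identifies the approximation spaces. Section \ref{sec:curvelets} proves Theorem A, Section \ref{sec:examples} treats other coverings, and Section \ref{sec:failure} contains the negative results.

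\subsection*{Origin of the ideas}

Deriving inverse theorems from the rank of Hankel operators is the method of Peller and Semmes \cite{Peller,Semmes}. For quadratic $\Phi$, our operators are equivalent to the Hankel forms on Fock space of Janson, Peetre and Rochberg \cite{JPR}; see Wallst\'en \cite{Wal} for $p<1$. The Gaussian case of \eqref{eq:Bernstein} already follows from their work.

Hankel operators on Paley--Wiener spaces were studied by Rochberg \cite{Roch}. For convex domains and $p\ge1$, Bampouras and Perfekt \cite{BP} describe their Schatten classes by spaces of decomposition type. The absorption of off-diagonal terms in the proof of Theorem \ref{thm:Schatten} follows \cite{Semmes,Lue}. The construction in Section \ref{sec:atomic} is an argument of Walnut--Daubechies type, as in \cite{RVV}. Complex translates of radial kernels are familiar as models of beams \cite{Des} and in analytic microlocal analysis \cite{BdM}.

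What we add is the Schatten class estimate for general $\Phi$ and $p\le1$, the observation that the parabolic covering is a Hessian covering for which this estimate holds down to $p=0$, and the resulting inverse theorems.

\subsection*{On the constants}

Implied constants may depend on $\Phi$, on the covering and cutoffs, and on the exponents. They never depend on $N$, on indices in $I$, or on the parameters of the atoms. A dependence on $\delta$ is always indicated.

\section{Convexity estimates and the atoms}\label{sec:geometry}

All our estimates are phrased in terms of the \textbf{Bregman divergence}
\[
D(\eta,\xi)=\Phi(\eta)-\Phi(\xi)-\langle\nabla\Phi(\xi),\eta-\xi\rangle\ge0
\]
and its discrete version $D_{ik}=\inf\{D(\eta,\xi):\eta\in Q_i,\ \xi\in Q_k\}$. Neither is symmetric.

\begin{defn}\label{def:atoms}
For $x\in\R^d$ and $\xi\in\cO$, define the \textbf{atom} $\psi_{x,\xi}$ by
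\[
\widehat\psi_{x,\xi}(\eta)=v(\xi)^{-1/2}\,e^{-i\langle x,\eta\rangle}\,e^{-D(\eta,\xi)}\,\mathbf 1_{\cO}(\eta).
\]
Let $\Psi$ be the set of all atoms. For $\delta>0$, the \textbf{structured system} with sampling density $\delta$ is
\[
\Psi_\delta=\bigl(\psi_{\delta T_i^{-T}n,\,\xi_i}\bigr)_{i\in I,\ n\in\Z^d}.
\]
\end{defn}

Up to constant factors, the Fourier transforms of the atoms are the functions $e^{\langle z,\eta\rangle-\Phi(\eta)}$ with $\operatorname{Re}z\in\nabla\Phi(\cO)$. The system $\Psi_\delta$ has the form considered in \cite{V}, with prototypes that may depend on $i$.

\begin{lem}\label{lem:geometry}
Let $\xi,\eta\in\cO$ and $u\in\R^d$, and write $D=D(\eta,\xi)$. Then
\begin{enumerate}
\item[(a)] $|\eta-\xi|_\xi\lesssim1+D$;
\item[(b)] $|\partial_u\Phi(\eta)-\partial_u\Phi(\xi)|\lesssim(1+D)|u|_\eta$;
\item[(c)] $|u|_\xi\lesssim(1+D)|u|_\eta$;
\item[(d)] $|u|_\eta\lesssim e^{CD}|u|_\xi$;
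\item[(e)] $1+D\asymp1+D_{ik}$ if $\eta\in Q_i$ and $\xi\in Q_k$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:oneSided}
\|T_k^{-1}T_i\|\lesssim1+D_{ik}\qquad\text{and}\qquad v_i\lesssim(1+D_{ik})^d\,v_k .
\end{equation}
\end{lem}

\begin{proof}
Taylor's formula and \eqref{eq:local} give $D(\xi+w,\xi)\asymp|w|_\xi^2$ for $|w|_\xi<r_0$.

(a) The convex function $D(\cdot,\xi)$ vanishes at $\xi$ and is at least a positive constant on the boundary of $E(\xi,r_0/2)$. Hence $D\gtrsim|\eta-\xi|_\xi$ outside this ellipsoid.

(b), (c) We may assume $|u|_\eta=r_0/2$. We have
\[
0\le D(\eta\pm u,\xi)=D\pm\bigl(\partial_u\Phi(\eta)-\partial_u\Phi(\xi)\bigr)+D(\eta\pm u,\eta),
\]
and the last term is bounded. This proves (b), and it also gives $D(\eta+u,\xi)\lesssim1+D$. Applying (a) to $\eta$ and to $\eta+u$ proves (c).

(d) Put $w=\eta-\xi$, $g(t)=D(\xi+tw,\xi)$ and $\ell(t)=g''(t)^{1/2}=|w|_{\xi+tw}$. By \eqref{eq:logder}, it suffices to show $\int_0^1\ell\lesssim1+D$.

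If $t\ell(t)\ge r_0/2$, then $\ell\ge\ell(t)/2$ on the interval $[t-r_0/(2\ell(t)),t]\subset[0,t]$. Since $g'(0)=0$, we get $g'(t)\ge r_0\ell(t)/8$. These $t$ therefore contribute at most $8D/r_0$ to the integral. For the other $t$, \eqref{eq:local} gives $\ell(0)/2\le\ell(t)\le2\ell(0)$, and so $t<r_0/\ell(0)$. They contribute at most $2r_0$.

(e) By (b), the derivative of $D$ in the variable $\eta$ along $u$ is $O((1+D)|u|_\eta)$. Its derivative in $\xi$ along $u$ is $-\langle\nabla^2\Phi(\xi)u,\eta-\xi\rangle$, which is $O((1+D)|u|_\xi)$ by (a). So $\log(1+D)$ has bounded oscillation on the convex set $Q_i\times Q_k$.

Finally, \eqref{eq:oneSided} follows from (c) and (e).
\end{proof}

The admissible range of $p$ is governed by two growth exponents.

\begin{defn}
Let $n(t)=\sup_k\#\{i:D_{ik}\le t\}$ and $n^*(t)=\sup_i\#\{k:D_{ik}\le t\}$, and put
\[
h=\limsup_{t\to\infty}\frac{\log n(t)}t,\qquad h^*=\limsup_{t\to\infty}\frac{\log n^*(t)}t .
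\]
\end{defn}

\begin{lem}\label{lem:growth}
The numbers $n(t)$, $n^*(t)$, $h$ and $h^*$ are finite. If $\Phi$ is replaced by $\lambda\Phi$ with $\lambda>0$, the covering and the spaces $\cD^p$ can be kept, while $h$ and $h^*$ are divided by $\lambda$.
\end{lem}

\begin{proof}
Let $D_{ik}\le t$. By Lemma \ref{lem:geometry}, the coefficients of the affine map $S_k^{-1}S_i$ and of its inverse are $O(e^{Ct})$. For fixed $k$, the sets $S_k^{-1}S_iB_c$ are disjoint, have volume $\gtrsim e^{-Cdt}$, and lie in a ball of radius $O(e^{Ct})$. Thus $n(t)\lesssim e^{2Cdt}$. Exchanging $i$ and $k$ gives the same bound for $n^*(t)$.

Passing to $\lambda\Phi$ multiplies $|u|_\xi$ and $r_0$ by $\sqrt\lambda$, and $D$ by $\lambda$. This proves the second claim.
\end{proof}

For every $\varepsilon>h$, the definition gives
\begin{equation}\label{eq:sums}
\sup_k\sum_ie^{-\varepsilon D_{ik}}<\infty\qquad\text{and}\qquad\lim_{R\to\infty}\ \sup_k\sum_{i:\,D_{ik}\ge R}e^{-\varepsilon D_{ik}}=0 .
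\end{equation}
For $\varepsilon>h^*$, the same holds with the supremum over $i$ and the sum over $k$.

\begin{lem}\label{lem:atoms}
Let $0<\varepsilon<p\le1$, $\xi\in Q_k$ and $y\in\R^d$. Let $\beta$ be either the constant $1$ or a translate of $\chi_k$, and define $f$ by
\[
\widehat f=v_k^{-1/2}\,\beta\,e^{-D(\cdot,\xi)}\,e^{i\langle y,\cdot\rangle}\,\mathbf 1_{\cO}.
\]
Then $a_j(f)^p\lesssim e^{-\varepsilon D_{jk}}$ for all $j\in I$. In particular, $\Psi$ is bounded in $\cD^p$ for $h<p\le1$.
\end{lem}

\begin{proof}
Lemma \ref{lem:geometry}(a) shows $f\in\cH$. On $B_6$, the function $u\mapsto D(S_ju,\xi)$ is at least $D_{jk}$. Its gradient is $O(1+D_{jk})$ by parts (b) and (e) of that lemma, and its higher derivatives are bounded by \eqref{eq:polar}. The derivatives of order $l$ of $\beta\circ S_j$ are $O((1+D_{jk})^l)$ by \eqref{eq:oneSided}. Now (F2) and \eqref{eq:oneSided} give
\[
a_j(f)\lesssim(v_j/v_k)^{1/2}(1+D_{jk})^me^{-D_{jk}}\lesssim(1+D_{jk})^{m+d/2}e^{-D_{jk}}.
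\]
This proves the estimate. The last claim follows from \eqref{eq:sums}.
\end{proof}

\section{Hankel operators and the Bernstein inequality}\label{sec:Hankel}

In this section we assume $h<1/2$. For $\eta,\zeta\in\cO$ with midpoint $\xi=(\eta+\zeta)/2$, put
\[
J(\eta,\zeta)=\frac{\Phi(\eta)+\Phi(\zeta)}2-\Phi(\xi)=\frac{D(\eta,\xi)+D(\zeta,\xi)}2 .
\]

\begin{defn}
For $f\in\cH$, let $H_f$ be the integral operator on $L^2(\cO)$ with kernel
\[
K_f(\eta,\zeta)=\widehat f\Bigl(\frac{\eta+\zeta}2\Bigr)\,e^{-J(\eta,\zeta)}\,v(\eta)^{-1/4}\,v(\zeta)^{-1/4}.
\]
\end{defn}

We identify kernels with their operators, and functions on $\cO$ with multiplication operators.

\begin{lem}\label{lem:HS}
We have $\|H_f\|_{\Sch_2}\lesssim\|f\|_{L^2}$. If $f\in\Sigma_N(\Psi)$, then $H_f$ has rank at most $N$.
\end{lem}

\begin{proof}
Let $w_\xi(t)=e^{-D(\xi+t,\xi)}v(\xi+t)^{-1/2}$ if $\xi+t\in\cO$, and $w_\xi(t)=0$ otherwise. The substitution $(\eta,\zeta)=(\xi+t,\xi-t)$ gives
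\[
\|H_f\|_{\Sch_2}^2=2^d\int_{\cO}|\widehat f(\xi)|^2\int w_\xi(t)\,w_\xi(-t)\,dt\,d\xi .
\]
For $\xi\in Q_k$, the inner integral is at most $\|w_\xi\|_{L^2}^2\lesssim\sum_ie^{-2D_{ik}}\lesssim1$.

If $\widehat f(\xi)=e^{\langle z,\xi\rangle-\Phi(\xi)}$, then $K_f(\eta,\zeta)=\theta(\eta)\theta(\zeta)$ with
\[
\theta(\eta)=e^{(\langle z,\eta\rangle-\Phi(\eta))/2}\,v(\eta)^{-1/4}.
\]
So atoms give operators of rank one. The map $f\mapsto H_f$ is linear, which proves the second claim.
\end{proof}

To compare $H_f$ with $f$ for $p\le1$, we cut it into the blocks $\chi_iH_f\chi_j$. Smooth factors on a block are handled by the next lemma.

\begin{lem}\label{lem:Schur}
Let $0<p\le1$, let $m>2d/p$ be an integer, and let $\beta\in C_c^\infty(B_6\times B_6)$. For every kernel $K$ supported in $Q_i\times Q_j$,
\[
\|\beta(S_i^{-1}\eta,S_j^{-1}\zeta)\,K(\eta,\zeta)\|_{\Sch_p}\lesssim\|\beta\|_{C^m}\|K\|_{\Sch_p}.
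\]
\end{lem}

\begin{proof}
Expand $\beta$ in a Fourier series on $(-8,8)^{2d}$. The coefficients have $\ell^p$ quasi-norm $\lesssim\|\beta\|_{C^m}$. Multiplying $K$ by a single exponential amounts to composing it with two unitary operators. Now apply (F3).
\end{proof}

We first bound all blocks from above.

\begin{lem}\label{lem:upper}
Let $0<p\le1$ and $0<\varepsilon<p/2$. For $f\in\cD^p$ and $i,j\in I$,
\[
\|\chi_iH_f\chi_j\|_{\Sch_p}^p\lesssim\sum_ke^{-\varepsilon(D_{ik}+D_{jk})}\,a_k(f)^p .
\]
\end{lem}

\begin{proof}
By \eqref{eq:expansion}, Lemma \ref{lem:HS} and (F3), it suffices to prove
\begin{equation}\label{eq:oneBlock}
\|\chi_iH_{e_{k,y}}\chi_j\|_{\Sch_p}^p\lesssim e^{-\varepsilon(D_{ik}+D_{jk})}.
\end{equation}
The factor $e^{i\langle y,\eta+\zeta\rangle/2}$ does not change the singular values, so we take $y=0$. For $u,w\in B_6$, write $\eta=S_iu$, $\zeta=S_jw$ and $\xi=(\eta+\zeta)/2$, and put
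\[
\beta(u,w)=\chi(u)\,\chi(w)\,\chi_k(\xi)\,e^{-J(\eta,\zeta)},\qquad\Delta=1+D_{ik}+D_{jk}.
\]

On the support of $\beta$ we have $\xi\in Q_k$, and hence $J\ge(D_{ik}+D_{jk})/2$. We estimate derivatives in $(u,w)$ on this support. Let $e$ be a unit vector. By \eqref{eq:oneSided}, $|T_ie|_\xi+|T_je|_\xi\lesssim\Delta$. So derivatives of order $l$ of $\chi_k(\xi)$ are $O(\Delta^l)$. By \eqref{eq:polar}, the same is true of $J$ for $l\ge2$. The first derivative of $J$ in $u$ along $e$ is
\[
\tfrac12\bigl(\partial_{T_ie}\Phi(\eta)-\partial_{T_ie}\Phi(\xi)\bigr),
\]
which is $O(\Delta)$ by Lemma \ref{lem:geometry}(b),(e). The same holds in $w$. Therefore
\[
\|\beta\|_{C^m}\lesssim\Delta^me^{-(D_{ik}+D_{jk})/2}.
\]

Apply Lemma \ref{lem:Schur} to the kernel $v_k^{-1/2}(\mathbf 1_{Q_i}v^{-1/4})(\eta)\,(\mathbf 1_{Q_j}v^{-1/4})(\zeta)$. It has rank one, and its norm is $\asymp v_k^{-1/2}(v_iv_j)^{1/4}\lesssim\Delta^{d/2}$. We obtain
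\[
\|\chi_iH_{e_{k,0}}\chi_j\|_{\Sch_p}\lesssim\Delta^{m+d/2}e^{-(D_{ik}+D_{jk})/2},
\]
which implies \eqref{eq:oneBlock}.
\end{proof}

Next we bound the diagonal blocks from below.

\begin{lem}\label{lem:lower}
For $0<p\le1$, $f\in\cH$ and $i\in I$, we have $a_i(f)\lesssim\|\chi_iH_f\chi_i\|_{\Sch_p}$.
\end{lem}

\begin{proof}
Let $\mathbb T=\R^d/12\Z^d$. Choose $\varrho\in C_c^\infty(B_1)$ and a finite set $Z\subset\mathbb T$ such that $\sum_{z\in Z}\varrho(\cdot-z)=1$ on $\mathbb T$. Put
\[
F(u)=(\varphi_i\widehat f\,)\bigl(S_i(u/2)\bigr),\qquad L(u,w)=\varrho(u)F(u+w).
\]
Then $\supp F\subset B_4$ and $\supp L\subset B_1\times B_5$.

The function $\beta(u,w)=\varrho(u)\,\varphi_i\bigl(S_i\frac{u+w}2\bigr)\,e^{J(S_iu,S_iw)}$ is also supported in $B_1\times B_5$, where $\chi(u)\chi(w)=1$. Its derivatives are bounded uniformly in $i$, by Lemma \ref{lem:geometry}(e) and the estimates of the previous proof with $i=j=k$. Moreover,
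\[
L(u,w)=v(S_iu)^{1/4}\,\beta(u,w)\,K_f(S_iu,S_iw)\,v(S_iw)^{1/4}.
\]
A kernel $K(\eta,\zeta)$ has the same singular values as $v_iK(S_iu,S_iw)$. Since $v\asymp v_i$ on $Q_i$, Lemma \ref{lem:Schur} gives
\begin{equation}\label{eq:L}
v_i^{1/2}\|L\|_{\Sch_p}\lesssim\|\chi_iH_f\chi_i\|_{\Sch_p}.
\end{equation}

Now regard $F$ and $L$ as functions on $\mathbb T$ and $\mathbb T\times\mathbb T$. Then
\[
F(u+w)=\sum_{z\in Z}L(u-z,w+z),
\]
and every term on the right has the same singular values as $L$. The operator on $L^2(\mathbb T)$ with kernel $F(u+w)$ is a convolution composed with a reflection. Up to a constant factor, its singular values are the moduli of the Fourier coefficients of $F$. So (F1) and (F3) give $\|F\|_{\cF L^p}\lesssim\|L\|_{\Sch_p}$. Since $a_i(f)\asymp v_i^{1/2}\|F\|_{\cF L^p}$, the claim follows from \eqref{eq:L}.
\end{proof}

For $p<1$, the block diagonal of an operator is not controlled by its $\Sch_p$ quasi-norm. We therefore use only blocks that are far apart, and absorb their interaction.

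\begin{thm}\label{thm:Schatten}
Let $2h<p\le1$. Then $\|H_f\|_{\Sch_p}\asymp\|f\|_{\cD^p}$ for all $f\in\cD^p$.
\end{thm}

\begin{proof}
Fix $\varepsilon\in(h,p/2)$ and write $H_{ij}=\chi_iH_f\chi_j$. Since $H_f=\sum_{i,j}\varphi_iH_{ij}\varphi_j$, the upper bound for $\|H_f\|_{\Sch_p}$ follows from (F3), Lemma \ref{lem:upper} and \eqref{eq:sums}.

For the lower bound, let $R>0$. Join two distinct indices $i,j$ by an edge if there is $k$ with $D_{ik}\le R$ and $D_{jk}\le R$. This graph has degree at most $n^*(R)\,n(R)$. So $I$ splits into finitely many classes $I_1,\dots,I_M$, none of which contains an edge. Here $M$ depends on $R$.

If $Q_i$ meets $Q_j$, then $D_{ii}=D_{ji}=0$. Hence the sets $Q_i$ in one class are pairwise disjoint. Thus $P_l=\sum_{i\in I_l}\chi_i$ is a contraction, and
\[
\sum_{i\in I_l}H_{ii}=P_lH_fP_l-\sum_{i,j\in I_l,\ i\ne j}H_{ij}
\]
is an orthogonal direct sum. By (F3),
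\[
\sum_{i\in I_l}\|H_{ii}\|_{\Sch_p}^p\le\|H_f\|_{\Sch_p}^p+\sum_{i,j\in I_l,\ i\ne j}\|H_{ij}\|_{\Sch_p}^p .
\]
Sum over $l$. Each pair $(i,j)$ occurs at most once, and it satisfies $\max\{D_{ik},D_{jk}\}>R$ for every $k$. Lemmas \ref{lem:lower} and \ref{lem:upper} therefore give
\[
\|f\|_{\cD^p}^p\le CM\|H_f\|_{\Sch_p}^p+C\sum_ka_k(f)^p\Bigl(\sum_{i:\,D_{ik}>R}e^{-\varepsilon D_{ik}}\Bigr)\Bigl(\sum_je^{-\varepsilon D_{jk}}\Bigr),
\]
with $C$ independent of $R$ and $f$. By \eqref{eq:sums}, we can fix $R$ so that the last term is at most $\frac12\|f\|_{\cD^p}^p$. This quantity is finite, so it can be absorbed.
\end{proof}

\begin{thm}\label{thm:Bernstein}
Assume $h<1/2$. Then $\Psi$, and hence every subset of $\Psi$, satisfies the Bernstein inequality \eqref{eq:Bernstein} for all $2h<p<2$.
\end{thm}

\begin{proof}
By \eqref{eq:Holder}, we may assume $p\le1$. Let $f\in\Sigma_N(\Psi)$. Then $f\in\cD^p$ by Lemma \ref{lem:atoms}, and $H_f$ has at most $N$ nonzero singular values. Theorem \ref{thm:Schatten}, H\"older's inequality and Lemma \ref{lem:HS} give
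\[
\|f\|_{\cD^p}\lesssim\|H_f\|_{\Sch_p}\le N^{1/p-1/2}\|H_f\|_{\Sch_2}\lesssim N^{1/p-1/2}\|f\|_{L^2}.\qedhere
\]
\end{proof}

\section{Atomic decompositions and approximation spaces}\label{sec:atomic}

The direct estimate comes from an atomic decomposition by $\Psi_\delta$. The criteria of \cite{V} require prototypes with smooth Fourier transforms, and ours may have only finite smoothness across $\partial\cO$. We therefore give a short direct proof.

\begin{prop}\label{prop:atomic}
Assume $h^*<1$ and $h<p_0\le1$. There is $\delta_0>0$ such that the following hold for $0<\delta\le\delta_0$.
\begin{enumerate}
\item The synthesis operator $U_\delta:\ell^2\to\cH$ of $\Psi_\delta$ is bounded.
\item It has a bounded right inverse $C_\delta:\cH\to\ell^2$, which is also bounded from $\cD^{p_0}$ to $\ell^{p_0}$.
\end{enumerate}
In particular, $\Psi_\delta$ is a frame for $\cH$ and an atomic decomposition for $\cD^{p_0}$.
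\end{prop}

\begin{proof}
Let $\delta\le\pi/8$. Put $g_i=e^{-D(\cdot,\xi_i)}\mathbf 1_{\cO}$ and $\tau_{i,n}=2\pi\delta^{-1}T_in$. Since $h^*<1$, we have $\sum_ig_i\lesssim1$. By the Cauchy--Schwarz inequality, any functions $P_i$ satisfy
\begin{equation}\label{eq:CS}
\Bigl\|\sum_ig_iP_i\Bigr\|_{L^2}^2\lesssim\sum_i\int g_i|P_i|^2 .
\end{equation}
Moreover, Lemma \ref{lem:geometry}(a) gives $g_i(S_iu)\lesssim e^{-c|u|}$.

The Fourier transform of $U_\delta c$ is $\sum_ig_iP_i$, where
\[
P_i(\eta)=v(\xi_i)^{-1/2}\sum_nc_{i,n}e^{-i\delta\langle n,T_i^{-1}\eta\rangle}.
\]
The function $P_i$ has the periods $\tau_{i,n}$, and $\sum_ng_i(\cdot+\tau_{i,n})\lesssim1$. So \eqref{eq:CS} and Parseval's identity give $\|U_\delta c\|_{L^2}^2\lesssim\delta^{-d}\|c\|_{\ell^2}^2$. This proves (1).

For $f\in\cH$, put $F_i=\varphi_i\widehat f/g_i$. The derivatives of $1/(g_i\circ S_i)$ are uniformly bounded on $B_6$. Hence (F2) gives
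\begin{equation}\label{eq:Fi}
v_i^{1/2}\|F_i\circ S_i\|_{\cF L^{p}}\lesssim a_i(f)\qquad\text{for }p\in\{p_0,2\}.
\end{equation}
Define $c=C'f$ by requiring $P_i=\sum_nF_i(\cdot-\tau_{i,n})$. By (F1) and \eqref{eq:Fi}, $C'$ is bounded from $\cH$ to $\ell^2$ and from $\cD^{p_0}$ to $\ell^{p_0}$, with norms depending on $\delta$. Since $\sum_ig_iF_i=\widehat f$, we have $U_\delta C'=\mathrm{id}+R_\delta$, where
\[
\widehat{R_\delta f}=\sum_i\sum_{n\ne0}g_i\,F_i(\cdot-\tau_{i,n}).
\]
We claim that $R_\delta$ has small norm on both spaces if $\delta$ is small.

For fixed $i$, the functions $F_i(\cdot-\tau_{i,n})$ have disjoint supports. So \eqref{eq:CS} gives
\[
\|R_\delta f\|_{L^2}^2\lesssim\sum_i\sum_{n\ne0}e^{-c|n|/\delta}\|F_i\|_{L^2}^2\lesssim\Bigl(\sum_{n\ne0}e^{-c|n|/\delta}\Bigr)\|f\|_{L^2}^2 .
\]
For $\cD^{p_0}$, fix $\varepsilon\in(h,p_0)$ and expand $F_i$ by \eqref{eq:expansion}. By Lemma \ref{lem:atoms} and \eqref{eq:Fi}, the term with indices $(i,n)$ contributes at most $Ce^{-\varepsilon D_{ji}}a_i(f)^{p_0}$ to $a_j(R_\delta f)^{p_0}$. It contributes nothing unless $Q_j$ meets $Q_i+\tau_{i,n}$. In that case, Lemma \ref{lem:geometry}(a),(e) gives $|n|/\delta\lesssim1+D_{ji}$. Consequently,
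\[
\|R_\delta f\|_{\cD^{p_0}}^{p_0}\lesssim\sum_ia_i(f)^{p_0}\sum_{j:\ 1+D_{ji}\ge c/\delta}(1+D_{ji})^de^{-\varepsilon D_{ji}}.
\]
By \eqref{eq:sums}, used with an exponent in $(h,\varepsilon)$, the inner sum tends to $0$ uniformly in $i$ as $\delta\to0$. This proves the claim.

For small $\delta$, the same Neumann series thus inverts $\mathrm{id}+R_\delta$ on both spaces. Take $C_\delta=C'(\mathrm{id}+R_\delta)^{-1}$. Finally, $U_\delta$ is bounded from $\ell^{p_0}$ to $\cD^{p_0}$ by Lemma \ref{lem:atoms}.
\end{proof}

We can now identify the approximation spaces.

\begin{thm}\label{thm:main}
Assume $h^*<1$ and $2h<p_0\le1$, and let $0<\delta\le\delta_0$, with $\delta_0$ as in Proposition \ref{prop:atomic}. Let $p_0<p<2$ and $0<q\le\infty$. For $f\in\cH$, the following are equivalent.
\begin{enumerate}
\item $f\in\cD^{p,q}$.
\item $C_\delta f\in\ell^{p,q}$.
\item $f=U_\delta c$ for some $c\in\ell^{p,q}$.
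\item $f\in\cA^s_q(\Psi_\delta)$.
\item $f\in\cA^s_q(\Psi)$.
\end{enumerate}
The corresponding quasi-norms are equivalent, with constants that may depend on $\delta$.
\end{thm}

\begin{proof}
Interpolating the two bounds for $C_\delta$ and using \eqref{eq:interp} shows that (1) implies (2). Clearly (2) implies (3), and (4) implies (5).

A sequence lies in $\ell^{p,q}$ exactly if it lies in the space $\cA^s_q$ of the unit vector basis of $\ell^2$. Since $U_\delta$ is bounded, keeping the $N$ largest coefficients shows that (3) implies (4).

It remains to deduce (1) from (5), which is the standard argument of \cite[Chapter 7]{DL}. Let $s_0=1/p_0-1/2$ and $\epsilon_m=\sigma_{2^m}(f)+2^{-ms_0}\|f\|_{L^2}$. Choose $f_m\in\Sigma_{2^m}(\Psi)$ with $\|f-f_m\|_{L^2}\le\epsilon_m$. Theorem \ref{thm:Bernstein} gives
\[
\|f_0\|_{\cD^{p_0}}\lesssim\epsilon_0,\qquad\|f_{l+1}-f_l\|_{\cD^{p_0}}\lesssim2^{ls_0}\epsilon_l .
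\]
The $K$-functional of the couple $(\cH,\cD^{p_0})$ therefore satisfies
\[
K(2^{-ms_0},f)\le\epsilon_m+2^{-ms_0}\|f_m\|_{\cD^{p_0}}\lesssim\Bigl(\sum_{l=0}^m\bigl(2^{-(m-l)s_0}\epsilon_l\bigr)^{p_0}\Bigr)^{1/p_0}.
\]
Since $s<s_0$, the discrete Hardy inequality yields
\[
\bigl\|\bigl(2^{ms}K(2^{-ms_0},f)\bigr)_m\bigr\|_{\ell^q}\lesssim\|(2^{ms}\epsilon_m)_m\|_{\ell^q}\lesssim\|f\|_{\cA^s_q(\Psi)}.
\]
By \eqref{eq:interp}, this is (1).
\end{proof}

Theorem B follows by applying Theorems \ref{thm:Bernstein} and \ref{thm:main} to $\lambda\Phi$. By Lemma \ref{lem:growth}, every $\lambda>\max\{2h/p_0,\,h^*\}$ is admissible.

\section{The inverse theorem for curvelets and rational kernels}\label{sec:curvelets}

We now show that the parabolic covering is a Hessian covering with $h=0$. Write $|u\wedge\xi|^2=|u|^2|\xi|^2-\langle u,\xi\rangle^2$.

\begin{lem}\label{lem:curvelet}
Let $b>0$, $\cO=\R^d$ and $\Phi(\xi)=\langle\xi\rangle-b\log(b+\langle\xi\rangle)$. Then $\Phi$ satisfies Assumption \ref{ass:potential}, and
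\begin{equation}\label{eq:parabolic}
|u|_\xi^2\asymp\frac{|u|^2}{\langle\xi\rangle^2}+\frac{|u\wedge\xi|^2}{\langle\xi\rangle^3}.
\end{equation}
Moreover, $h=0$ and $h^*\le(d-1)/(2b)$.
\end{lem}

\begin{proof}
Write $t=\langle\xi\rangle$. Differentiation gives
\[
\partial_u^2t=\frac{|u|^2+|u\wedge\xi|^2}{t^3},\qquad\partial_u^2\Phi=\frac b{(b+t)^2}\,\frac{\langle u,\xi\rangle^2}{t^2}+\frac t{b+t}\,\partial_u^2t .
\]
Since $t^2|u|^2=|u|^2+|u\wedge\xi|^2+\langle u,\xi\rangle^2$, this proves \eqref{eq:parabolic}.

The numerator of $\partial_u^2t$ is constant along lines in the direction $u$. Hence, for $m\ge2$,
\[
|\partial_u^mt|\lesssim(|u|/t)^{m-2}\,\partial_u^2t\lesssim|u|_\xi^m .
\]
Also $|\partial_u^m\log(b+t)|\lesssim(|u|/t)^m\lesssim|u|_\xi^m$. So Assumption \ref{ass:potential} holds.

Let $\omega(\xi)=(1,\xi)/\langle\xi\rangle$, a unit vector in $\R^{d+1}$. The Bregman divergence of the function $\langle\cdot\rangle$ is
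\[
\langle\eta\rangle-\frac{1+\langle\xi,\eta\rangle}{\langle\xi\rangle}=\frac{\langle\eta\rangle}2\,|\omega(\eta)-\omega(\xi)|^2 .
\]
With $\kappa=(b+\langle\eta\rangle)/(b+\langle\xi\rangle)$, it follows that
\begin{equation}\label{eq:Dcurvelet}
D(\eta,\xi)=b\,(\kappa-1-\log\kappa)+\frac{\langle\xi\rangle}{b+\langle\xi\rangle}\cdot\frac{\langle\eta\rangle}2\,|\omega(\eta)-\omega(\xi)|^2 .
\end{equation}

Since $D\lesssim1$ on $Q_i\times Q_i$, we have $\langle\cdot\rangle\asymp\langle\xi_i\rangle$ on $Q_i$, and $\omega$ varies there by $O(\langle\xi_i\rangle^{-1/2})$. By \eqref{eq:parabolic}, $v_i\asymp\langle\xi_i\rangle^{(d+1)/2}$. A comparison of volumes shows that, for $R\ge1$, $\vartheta>0$ and any unit vector $\omega_0$,
\begin{equation}\label{eq:count}
\#\{i:R\le\langle\xi_i\rangle\le2R,\ |\omega(\xi_i)-\omega_0|\le\vartheta\}\lesssim(1+\vartheta^2R)^{(d-1)/2}.
\end{equation}
If $D_{ik}\le\tau$, then \eqref{eq:Dcurvelet} gives
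\[
e^{-\tau/b}\lesssim\frac{\langle\xi_i\rangle}{\langle\xi_k\rangle}\lesssim1+\tau,\qquad|\omega(\xi_i)-\omega(\xi_k)|^2\lesssim\frac{1+\tau}{\langle\xi_i\rangle}.
\]
So, once one index is fixed, the other lies in one of $O(1+\tau)$ dyadic shells. Applying \eqref{eq:count} in each shell yields
\[
n(\tau)\lesssim(1+\tau)^{(d+1)/2},\qquad n^*(\tau)\lesssim(1+\tau)^{(d+1)/2}\,e^{\tau(d-1)/(2b)}.\qedhere
\]
\end{proof}

By \eqref{eq:parabolic}, a tile at frequency $R$ has radial length $\asymp R$ and width $\asymp\sqrt R$. Hence the Hessian covering is equivalent to the parabolic covering. Assumption \ref{ass:covering} allows each $T_i$ to be a parabolic scaling followed by a rotation, as for curvelets, or by a shear, as for shearlets.

\begin{proof}[Proof of Theorem A]
Take $\Phi$ as in Lemma \ref{lem:curvelet}, with $b>(d-1)/2$. Then $h=0$ and $h^*<1$. So Theorems \ref{thm:Bernstein} and \ref{thm:main} apply for every $p_0\in(0,1]$.

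The gradient $\nabla\Phi(\xi)=\xi/(b+\langle\xi\rangle)$ maps $\R^d$ onto $B_1$. Up to constant factors, the Fourier transforms of the atoms are therefore the functions $e^{-\Phi(\eta)}e^{-i\langle z,\eta\rangle}$ with $|\operatorname{Im}z|<1$. The Fourier transform of $G(\cdot-z)$ is $\widehat G(\eta)e^{-i\langle z,\eta\rangle}$. Thus the Fourier multiplier $\mu=\widehat G\,e^{\Phi}$ maps $\Psi$ onto $\Psi_G$, again up to constant factors.

Suppose that $m>d/p_0$ and
\begin{equation}\label{eq:symbol}
|\partial^\gamma\mu(\xi)|+|\partial^\gamma(1/\mu)(\xi)|\lesssim\langle\xi\rangle^{-|\gamma|}\qquad(|\gamma|\le m).
\end{equation}
Since $\|T_i\|\lesssim\langle\xi_i\rangle$, (F2) shows that the multiplier is an automorphism of both $L^2$ and $\cD^{p_0}$. By \eqref{eq:interp} and \eqref{eq:Holder}, all three conclusions then carry over for $p_0<p<2$, with $\Psi_{G,\delta}$ the image of $\Psi_\delta$.

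For $\widehat G(\xi)=\langle\xi\rangle^be^{-\langle\xi\rangle}$, we have $\mu=\bigl(\langle\xi\rangle/(b+\langle\xi\rangle)\bigr)^b$. This satisfies \eqref{eq:symbol} for all $m$.

For the rational kernel, take $b=\nu-(d+1)/2$ and $m=2\nu-d-1$. Then $b>(d-1)/2$ and $m>d$. The classical formula for $\widehat G$ in terms of the Bessel function $K_{\nu-d/2}$ reads
\[
\widehat G(\xi)=c\,|\xi|^{b}e^{-|\xi|}\int_0^\infty e^{-r}r^b\Bigl(1+\frac r{2|\xi|}\Bigr)^b\,dr\qquad(\xi\ne0),
\]
with $c>0$. This gives \eqref{eq:symbol} for $|\xi|\ge1$. The function $\widehat G$ is positive everywhere, and it belongs to $C^m$ because $|x|^mG\in L^1$. This gives \eqref{eq:symbol} for $|\xi|\le1$. So every $p_0\in(d/m,1]$ is allowed.
\end{proof}

\begin{rem}
Convexity singles out parabolic scaling. Let $d\ge2$ and $0\le\alpha\le1$. Suppose that the ellipsoids of a convex function have radial length $\asymp R$ and width $\asymp R^\alpha$ at frequency $R$. Averaging over rotations gives a radial function $\phi(|\xi|)$ with $\phi''(R)\asymp R^{-2}$ and $\phi'(R)/R\asymp R^{-2\alpha}$ for large $R$. The first relation shows that $\phi'$ increases to a finite positive limit. The second then forces $\alpha=1/2$.
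\end{rem}

\section{Inverse theorems for other coverings}\label{sec:examples}

\subsection{$\alpha$-modulation spaces}

Let $0\le\alpha<1/2$ and $\Phi(\xi)=\langle\xi\rangle^{2-2\alpha}$ on $\R^d$. Since $1<2-2\alpha\le2$, we have $|u|_\xi\asymp\langle\xi\rangle^{-\alpha}|u|$. For $m\ge3$,
\[
|\partial_u^m\Phi(\xi)|\lesssim\langle\xi\rangle^{2-2\alpha-m}|u|^m\lesssim|u|_\xi^m .
\]
So Assumption \ref{ass:potential} holds, and $\cD^p$ is the $\alpha$-modulation space $M^{p,p}_{\alpha ds,\alpha}(\R^d)$.

With $R=\max\{\langle\xi\rangle,\langle\eta\rangle\}$, Taylor's formula gives $D(\eta,\xi)\gtrsim R^{-2\alpha}|\eta-\xi|^2$. Suppose $D(\eta,\xi)\le\tau$. If $\langle\xi\rangle$ and $\langle\eta\rangle$ agree up to a factor $2$, then $|\eta-\xi|\lesssim\sqrt\tau R^\alpha$, and the tiles at both points have radius $\asymp R^\alpha$. Otherwise $|\eta-\xi|\ge R/2$, and so $R^{2-2\alpha}\lesssim\tau$. Hence $n$ and $n^*$ grow polynomially, and $h=h^*=0$. We conclude that
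\[
\cA^s_p(\Psi)=M^{p,p}_{\alpha ds,\alpha}(\R^d)\qquad\text{for all }0<p<2 .
\]
The same holds for the frames $\Psi_\delta$ with $\delta\le\delta_0(p)$. For $\alpha=0$, the atoms are the time-frequency shifts of a Gaussian.

\subsection{The shearlet group}

Let $\cO=(0,\infty)\times\R^{d-1}$ and $\Phi(\xi)=|\xi'|^2/\xi_1-b\log\xi_1$, where $\xi=(\xi_1,\xi')$ and $b>0$. The maps
\[
\xi\mapsto\bigl(a\xi_1,\ \sqrt a\,(\xi'+\xi_1y)\bigr),\qquad a>0,\ y\in\R^{d-1},
\]
act transitively on $\cO$ and change $\Phi$ only by affine functions. So Assumption \ref{ass:potential} need only be checked at $(1,0)$, where it is clear. Up to a constant, $\Psi$ is the orbit, under the connected shearlet group, of the single function given by
\[
\widehat\psi(\eta)=\eta_1^b\,e^{-b\eta_1-|\eta'|^2/\eta_1}\,\mathbf 1_{\cO}(\eta).
\]
With $\kappa=\eta_1/\xi_1$,
\[
D(\eta,\xi)=b\,(\kappa-1-\log\kappa)+\eta_1\,|\eta'/\eta_1-\xi'/\xi_1|^2 .
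\]
The count in Lemma \ref{lem:curvelet} applies with $\xi_1$ in place of $\langle\xi\rangle$, with $\xi'/\xi_1$ in place of $\omega(\xi)$, and with any $R>0$. It gives $h=0$ and $h^*\le(d-1)/(2b)$. For $b>(d-1)/2$, we obtain $\cA^s_p(\Psi)=\cD^p$ for all $0<p<2$. These decomposition spaces are shearlet coorbit spaces; see \cite{FV} for $p\ge1$.

\subsection{Exponential sums on balls and polytopes}

Let $\cO=B_1$ and $P(\xi)=1-|\xi|^2$. Alternatively, let $\cO$ be a bounded open convex polytope, and let $P$ be the product of the affine functions, positive on $\cO$, that define its facets. In both cases
\[
P(\xi+tu)=P(\xi)\prod_j(1+t\varrho_j)
\]
with real numbers $\varrho_j$, not all zero if $u\ne0$. For $\Phi=-\log P$, this gives $\partial_u^m\Phi(\xi)=(-1)^m(m-1)!\sum_j\varrho_j^m$. So Assumption \ref{ass:potential} holds with $r_0=1$.

Since $\cO$ is bounded and $\Phi$ tends to infinity at its boundary, $\nabla\Phi(\cO)=\R^d$. Fix $p\in(0,2)$ and let $\lambda$ be large. Theorem B then says the following. A function $F$ can be approximated in $L^2(\cO,P^{2\lambda}d\xi)$ at the rate $N^{-s}$ by sums $\sum_{k=1}^Nc_ke^{\langle z_k,\xi\rangle}$, with free frequencies $z_k\in\CC^d$, if and only if $\cF^{-1}(P^\lambda F)\in\cD^{p,\infty}$.

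\section{Systems for which the inverse theorem fails}\label{sec:failure}

In this section, $\cD^p$ is defined as before, but for any structured or semi-structured covering as in \cite{V}. Note that $\|f\|_{\cA^s_p}\lesssim N^s\|f\|_{L^2}$ on $\Sigma_N$. By the closed graph theorem, a failure of \eqref{eq:Bernstein} therefore means $\cA^s_p\not\subset\cD^p$.

\begin{prop}\label{prop:bandlimited}
Let $g\ne0$ with $\widehat g\in C_c(\cO)$, and let $T\in\mathrm{GL}(\R^d)$. Assume that $\supp\widehat g+2\pi T\Z^d\ne\R^d$. Then the translates $g(\cdot-T^{-T}n)$, $n\in\Z^d$, violate \eqref{eq:Bernstein} for every $0<p<2$.
\end{prop}

The frames of \cite{BN} contain such a family, up to unimodular factors. Indeed, the Fourier support of each of their generators lies in the interior of a period cell.

\begin{proof}
Suppose that \eqref{e:dummy}\end{proof}

\end{document}
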